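# Domains of discontinuity at infinity of higher Teichmüller spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a closed oriented surface of genus at least two, and let $G$ be a simple Lie group with a positive structure in the sense of Guichard and Wienhard. The positive representations $\pi_1(S)\to G$ form a higher Teichmüller space. This space has a boundary which consists of projective geodesic currents.

We prove that if the real rank of $G$ is at least two, then the mapping class group has a largest domain of discontinuity in this boundary, and that this domain is dense. It is the locus of positive systole, introduced by Burger, Iozzi, Parreau and Pozzetti. The result holds for all four families of positive structures, including the exceptional one. For the Hitchin component of any split simple group of rank at least two, we also prove density in the finer Weyl chamber length boundary.

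**Contents.** 1. Introduction. 2. Main definitions. 3. Positivity of the function $D$. 4. Bending. 5. Triples of flags: the split case. 6. Proof of Theorems 1.1 and 1.2.

## 1 Introduction

### 1.1 Higher Teichmüller spaces and their boundaries

Let $G$ be a connected simple real Lie group with trivial center, and $\Theta$ a set of simple restricted roots. The pairs $(G,\Theta)$ which carry a positive structure fall into four families [GW]:

1. $G$ is split, and $\Theta$ consists of all simple roots.
2. $G$ is Hermitian of tube type, and $\Theta$ is the long simple root.
3. $G$ is locally isomorphic to $\mathrm{SO}(p,q)$ with $3\le p<q$, and $\Theta=\{\alpha_1,\dots,\alpha_{p-1}\}$.
4. $G$ has restricted root system $F_4$, and $\Theta=\{\alpha_1,\alpha_2\}$ consists of the long simple roots.

Let $S$ be a closed oriented surface of genus at least two, and $\Gamma=\pi_1(S)$. The positive representations $\Gamma\to G$ form a union $\mathcal T$ of connected components of the character variety [GLW], [BGLPW]. In family 1 they are the Hitchin representations [FG]. In family 2 they are the maximal representations [BIW].

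**Length functions.** Denote by $\lambda:G\to\overline{\mathfrak a^+}$ the Jordan projection. In the four families we let $\omega$ be, respectively:

1. the sum of the positive roots;
2. a positive multiple of the fundamental weight of $\Theta$;
3. twice the highest weight of $\mathbb R^{p,q}$;
4. the highest root.

Each $\rho\in\mathcal T$ gives a geodesic current $\mu_\rho$ with $i(\mu_\rho,\gamma)=2\omega(\lambda(\rho(\gamma)))$, see [MZ] and Section 2.2. The *boundary* $\partial\mathcal T$ is the set of projective classes of non-zero limits of $\mu_{\rho_k}/R_k$, where $\rho_k\in\mathcal T$ and $R_k\to\infty$.

Using the vector-valued functions $\lambda\circ\rho_k$ in place of the currents, one gets Parreau's *Weyl chamber length boundary* $\partial_W\mathcal T$ [Pa].

The *systole* of a current $\mu$ is $\inf_{\gamma\ne1}i(\mu,\gamma)$. Let $\Omega\subset\partial\mathcal T$ be the set of points of positive systole, and $\Omega_W\subset\partial_W\mathcal T$ its preimage.

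**Example.** For $G=\mathrm{PSL}_2(\mathbb R)$ the boundary is Thurston's sphere of projective measured laminations. The mapping class group $\mathrm{Mod}(S)$ acts on it minimally, and $\Omega$ is empty.

### 1.2 The largest domain of discontinuity

Burger, Iozzi, Parreau and Pozzetti [BIPP1] proved that the projective currents of positive systole form an open set on which $\mathrm{Mod}(S)$ acts properly discontinuously. They showed that $\Omega_W$ is non-empty for Hitchin representations in $\mathrm{PSL}_n(\mathbb R)$, $n\geq3$, and for maximal representations in $\mathrm{Sp}_{2m}(\mathbb R)$, $m\ge2$. Their examples come from triangle groups. The associated actions on buildings were studied in [BIPP2].

Related degenerations of Hitchin representations were constructed by Zhang [Z]. For $\mathrm{PSL}_3(\mathbb R)$, Ouyang and Tamburelli [OT] described a different boundary in terms of flat metrics and laminations.

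These results leave open how much of the boundary is occupied by $\Omega$.

**Theorem 1.1.** *Let $(G,\Theta)$ belong to any of the four families, with $G$ of real rank at least two. Then $\Omega$ is open and dense in $\partial\mathcal T$. It is the largest open invariant subset of $\partial\mathcal T$ on which $\mathrm{Mod}(S)$ acts properly discontinuously.*

**Theorem 1.2.** *In family 1, with $G$ of rank at least two, $\Omega_W$ is open and dense in $\partial_W\mathcal T$, and $\mathrm{Mod}(S)$ acts on it properly discontinuously.*

In families 2–4 our estimates control the length $\omega\circ\lambda$ only. We make no claim about $\partial_W\mathcal T$ there.

### 1.3 Two deformations

A current of zero systole either has zero intersection with a simple closed curve, or is a measured lamination [BIPP1], [EM]. We must move a boundary point off these two loci. So we need deformations of $\rho_k$, of size $\varepsilon R_k$, which change every length by $O(\varepsilon R_k)$ uniformly in $k$.

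The first deformation is bending along a simple closed curve [Go]. The uniform bound follows from positivity of the coefficients of a single polynomial. We verify this positivity in each of the four families.

The second deformation is needed only for split groups. It changes a triple of flags inside a pair of pants, as do the eruption flows of [WZ], [SWZ]. We show that every triple of flags has size $o(R_k)$ when the limit is a measured lamination without closed leaves. The tool is the collection of simple root characters $\chi_i$ at a vertex of a polygon. These are the summands of the Goncharov–Shen potential [GS].

**Organization of the paper.** Section 2 contains the definitions and the quoted results on representations and currents. Positivity of coefficients is proved in Section 3, and applied to bending in Section 4. Section 5 treats triples of flags. Both theorems are proved in Section 6.

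## 2 Main definitions

### 2.1 Positive configurations of flags

Let $P,P^-$ be the standard opposite parabolic subgroups of type $\Theta$. They are conjugate, so both are points of $G/P$. We call the points of $G/P$ *flags*. Let $U$ be the unipotent radical of $P$, and $L$ the identity component of $P\cap P^-$.

For $\alpha\in\Theta$, let $\mathfrak u_\alpha$ be the $L$-module generated by the root space of $\alpha$. A positive structure provides an open $L$-invariant acute convex cone $C_\alpha\subset\mathfrak u_\alpha$. It also provides a connected semigroup $U_{>0}\subset U$. Its elements are products of exponentials of elements of the cones $C_\alpha$, and they move $P^-$ to flags transverse to $P^-$ [GW].

A tuple of flags is *positive* if it is equivalent to
$$(P,\ P^-,\ u_1P^-,\ u_1u_2P^-,\ \dots,\ u_1\cdots u_nP^-),\qquad u_j\in U_{>0}.\tag{1}$$
Here equivalence is taken under the automorphisms of $G$ which act trivially on the restricted Dynkin diagram. The invariants of flags used below are preserved by these automorphisms. Positivity is preserved by cyclic shifts and by reversal.

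A representation $\rho$ is *positive* if there is a continuous equivariant map $\xi:\partial\Gamma\to G/P$ which takes cyclically ordered tuples to positive tuples. We use two results.

- Positive representations are $\Theta$-Anosov [GLW]. In particular, $\xi(\gamma^+)$ and $\xi(\gamma^-)$ are the attracting and repelling flags of $\rho(\gamma)$.
- Positivity is an open and closed condition [GLW], [BGLPW]. Thus a continuous deformation of a positive representation remains positive.

### 2.2 The function $D$ and cross-ratios

Let $V$ be the irreducible real representation of $G$ with highest weight $\omega$ and one-dimensional highest weight space. In family 2 we choose the multiple so that $V$ exists.

The stabilizer of a flag $x$ preserves a line $\mathbb Rv_x\subset V$ and a line $\mathbb R\varphi_x\subset V^*$. Put $\langle x,y\rangle=|\varphi_x(v_y)|$. This number is non-zero for transverse flags. Define
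$$D(u):=\varphi_{P^-}(u\,v_{P^-}),\qquad u\in U,$$
with the sign chosen so that $D>0$ on $U_{>0}$. In family 1, the same definitions give $\langle x,y\rangle_\nu$ and $D_\nu$ for every dominant weight $\nu$ of $G$.

Define $h\in\mathfrak a$ as follows. In families 1–3, $\alpha(h)=1$ for all $\alpha\in\Theta$. In family 4, $\alpha_1(h)=1$, where $\alpha_1$ is the end node. The remaining simple roots vanish on $h$.

In every case $h$ is fixed by $P\cap P^-$ and by the opposition involution. Its extreme eigenvalues on $V$ are $\pm\omega(h)$, and they are simple.

**Proposition 2.1.** *For $u,v\in U_{>0}$, the function $D(u\,e^{th}ve^{-th})$ is a polynomial in $e^t$ with non-negative coefficients. In family 1, the same is true for each $D_\nu$.*

We prove it in Section 3.

The module $V$ is self-dual, so we may take $\langle x,y\rangle=\langle y,x\rangle$. For the positive quadruple $(x_0,x_1,x_2,x_3)=(P,P^-,uP^-,uvP^-)$ we have
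$$\frac{\langle x_1,x_3\rangle\langle x_2,x_0\rangle}{\langle x_1,x_0\rangle\langle x_2,x_3\rangle}=\frac{D(uv)}{D(v)}\ \ge\ 1.\tag{2}$$
The inequality holds because $D(v)$ is the top coefficient of the polynomial in Proposition 2.1.

Thus the logarithm of (2), pulled back by $\xi$, is a continuous positive cross-ratio on $\partial\Gamma$. Its periods are $2\omega(\lambda(\rho(\gamma)))$. By Hamenstädt's construction [MZ, Appendix A], there is a current $\mu_\rho$ whose intersection numbers are these periods, and whose values on boxes are the cross-ratios. Let $x_0,\dots,x_3\in\partial\Gamma$ be cyclically ordered, with their flags normalized as above. Then
$$\mu_\rho([x_1,x_2]\times[x_3,x_0])=\log\frac{D(uv)}{D(v)},\qquad \mu_\rho([x_2,x_3]\times[x_0,x_1])=\log\frac{D(uv)}{D(u)}.\tag{3}$$

### 2.3 The cone of limits

Set $\ell_\rho=\lambda\circ\rho$ in family 1, and $\ell_\rho=\omega\circ\lambda\circ\rho$ in families 2–4.

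**Definition 2.2.** *The cone $\mathcal C$ consists of all pointwise limits $\ell=\lim\ell_{\rho_k}/R_k$, where $\rho_k\in\mathcal T$ and $R_k\to\infty$.*

A diagonal argument shows that $\mathcal C$ is closed in a countable product of Euclidean spaces. So it is a Baire space.

The currents with bounded intersection with a filling system of curves form a compact set [Bo]. A current is determined by its intersection numbers with closed curves [Ot]. Therefore, in Definition 2.2, the currents $\mu_{\rho_k}/R_k$ converge to a current $\mu_\ell$, which depends continuously on $\ell$.

This gives a continuous surjection $\mathcal C-\{0\}\to\partial\mathcal T$. In family 1, the projectivization of $\mathcal C$ is $\partial_W\mathcal T$. Since $G$ is simple, $\omega$ is comparable to a norm on $\overline{\mathfrak a^+}$. So $i(\mu_\ell,\gamma)$ is comparable to $\|\ell(\gamma)\|$.

**Theorem 2.3** ([BIPP1, Theorems 1.2, 1.7 and Corollary 1.5]).

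i) *Projective currents of positive systole form an open set, on which $\mathrm{Mod}(S)$ acts properly discontinuously.*

ii) *If a current has zero systole, and has positive intersection with every simple closed curve, then it is a measured lamination.*

A measured lamination has zero intersection with each of its closed leaves. So the lamination in ii) has no closed leaves.

## 3 Positivity of the function $D$

In this section we prove Proposition 2.1.

### 3.1 Split groups

Let $x_i(a)$ and $y_i(a)$ be the simple root subgroups of a pinning, and $H_{>0}=\exp\mathfrak a$. A reduced word $(i_1,\dots,i_N)$ for $w_0$ gives *Lusztig parameters* on $U_{>0}$, by $u=x_{i_1}(a_1)\cdots x_{i_N}(a_N)$ with $a_k>0$. We recall two facts [Lu], [BZ], [FZ].

**(A)** Consider any product of elements $x_i(a)$, $y_i(b)$ and elements of $H_{>0}$. Each generalized minor of it is a polynomial with non-negative coefficients in the parameters $a,b$ and in characters of the torus factors. This applies to $D_\nu$.

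**(B)** In Lusztig parameters, $D_\nu$ is a positive multiple of a monomial. For regular $\nu$, and so for $\nu=\omega$, all $N$ exponents are positive integers.

Conjugation by $e^{th}$ multiplies the parameters of $v$ by $e^t$. So (A) proves the proposition in family 1.

### 3.2 Hermitian groups

Here $U$ is the additive group of a Euclidean Jordan algebra, and $U_{>0}$ is its symmetric cone. The polynomial $D$ is semi-invariant under $L$. Any two elements $u,v$ of the cone can be simultaneously diagonalized by $L$.

On diagonal elements $D$ is a monomial, since $\exp\mathfrak a$ rescales the diagonal entries independently. Hence $D(u+e^tv)$ is a positive multiple of $\prod_i(u_i+e^tv_i)^{m_i}$, with $u_i,v_i>0$.

### 3.3 Orthogonal groups

The function $D$ is the square of the analogous function for the standard representation. So we may work in $\mathbb R^{p,q}$.

Decompose this space into the eigenspaces $V_k$ of $h$, where $|k|\le p-1$. They are lines for $k\neq0$, and $V_0$ is Lorentzian. For $i<p-1$, the line $\mathfrak u_{\alpha_i}$ maps $V_{i-p}$ to $V_{i-p+1}$, and $V_{p-i-1}$ to $V_{p-i}$. The module $\mathfrak u_{\alpha_{p-1}}$ is identified with $V_0$, and $C_{\alpha_{p-1}}$ with the interior of a light cone. An element $w$ of it sends a basis vector of $V_{-1}$ to $w$, and maps $V_0$ to $V_1$ by the scalar product with $w$.

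Choose a half-line $K_{1-p}\subset V_{1-p}$. Define $K_{k+1}\subset V_{k+1}$ as the closure of the image of $K_k$ under the cone which maps $V_k$ to $V_{k+1}$. Then $K_0$ is a closed light cone. The scalar product has constant sign on $K_0\times K_0$, so all other $K_k$ are half-lines.

Every $C_\alpha$ maps the cone $\bigoplus K_k$ into itself. Expanding the exponentials in $u\,e^{th}ve^{-th}$, we see that the coefficient of each power of $e^t$ maps $K_{1-p}$ into $\bigoplus K_k$. Its $V_{p-1}$-component is the coefficient in question.

### 3.4 Exceptional groups

Here $V=\mathfrak g$. The grading of $\mathfrak g$ by the coefficients of $\alpha_1$ and $\alpha_2$ is a root system of type $G_2$, with $\alpha_1$ long. The graded pieces of long degree are lines. The vector $v^-:=v_{P^-}$ has degree $-2\alpha_1-3\alpha_2$.

We have $C_{\alpha_1}=\mathbb R_{>0}\,e$. The abelian algebra $J=\mathfrak u_{\alpha_2}$ is the space of Hermitian $3\times3$ matrices over $\mathbb R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$. The cone $C=C_{\alpha_2}$ consists of the positive definite matrices, and $L$ maps onto the identity component of its linear automorphism group [GW].

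The diagonal matrix units span three long root spaces. Together with $e$, they are Chevalley generators of a split subalgebra $\mathfrak d$ of type $D_4$, whose lowest root vector is $v^-$.

Write $u$ and $v$ as products of elements $\exp(se)$ and $\exp(y)$, with $s>0$ and $y\in C$. Conjugation by $e^{th}$ rescales the parameters $s$ only. Expand in these parameters, and merge consecutive factors $\exp(y)$.

Set $E=\operatorname{ad}e$ and $g(y)=\exp\operatorname{ad}y$. The operators $g(y)$ fix $v^-$, and exactly four factors $E$ are needed to reach the highest root. So it suffices to prove that
$$F(y_1,y_2,y_3):=\kappa\big(v^-,\ E\,g(y_1)\,E\,g(y_2)\,E\,g(y_3)\,E\,v^-\big)\ \ge\ 0,\qquad y_j\in\overline C.$$
Here $\kappa$ is the multiple of the Killing form for which $D(u)=\kappa(v^-,uv^-)$. By continuity we may assume $y_j\in C$.

The $G_2$-grading shows that
$$E\,g(y)\,E\,v^-=z_2(y)+z_3(y).$$
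The term $z_2(y)$ is quadratic in $y$ and has degree $-\alpha_2$. The term $z_3(y)$ is cubic in $y$ and is proportional to the coroot of $\alpha_1$. By invariance of $\kappa$,
$$F=\kappa\big(z_2(y_1)-z_3(y_1),\ g(y_2)(z_2(y_3)+z_3(y_3))\big).$$
So $F$ has four homogeneous components, of degrees $(2,2,2)$, $(3,1,2)$, $(2,1,3)$ and $(3,0,3)$. Each is semi-invariant under $L$, with a positive character. Each is non-negative when all $y_j$ are diagonal, by (A) applied to $\mathfrak d$.

The cubic $z_3$ is semi-invariant, so $z_3(y)=\det(y)\,z_3(1)$. Therefore each of the last three components is a product of determinants and a semi-invariant function of at most two arguments. Two arguments can be simultaneously diagonalized. Hence these components are non-negative.

For the first component we may assume $y_2=1$. Let $K\subset L$ be a maximal compact subgroup fixing $1\in J$. It fixes $e$ and $v^-$, and every element of $J$ is $K$-conjugate to a diagonal one.

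Identify the piece of degree $-\alpha_2$ with $J$ by the $K$-equivariant isomorphism $(\operatorname{ad}1)^2$. For diagonal $y$, the element $z_2(y)$ is computed in $\mathfrak d$, and is a fixed multiple of the adjugate matrix $y^\#$. By equivariance, this holds for all $y$.

The symmetric form $\kappa(\cdot,(\operatorname{ad}1)^2\,\cdot)$ is $K$-invariant, and the three diagonal matrix units are orthogonal for it. So it is a multiple of the trace form. Thus the first component equals $c\operatorname{tr}(y_1^\#\circ y_3^\#)$. The diagonal case gives $c\ge0$. The trace is non-negative, since $y_1^\#$ and $y_3^\#$ lie in the self-dual cone $\overline C$.

Proposition 2.1 is proved.

## 4 Bending

For a pair of transverse flags $(x,y)=g(P,P^-)$, set $h(x,y)=\operatorname{Ad}_gh$. This is well defined, and $h(y,x)=-h(x,y)$.

Fix an auxiliary hyperbolic metric on $S$, and a simple closed geodesic $d$. Choose a point $o$ in the universal cover, off the lifts of $d$. Let $d_1,\dots,d_n$ be the lifts crossed successively by the segment from $o$ to $\gamma o$. Let $a_j$ and $b_j$ be the left and right endpoints of $d_j$. The *bending* of $\rho$ along $d$ is the representation
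$$\rho_t(\gamma)=e^{th_1}\cdots e^{th_n}\rho(\gamma),\qquad h_j=h(\xi(a_j),\xi(b_j)).\tag{4}$$
This defines a flow on $\mathcal T$, which does not depend on $o$. When studying a given $\gamma$, we put $o$ on its axis. Then $n=i(\gamma,d)$.

**Lemma 4.1.** *There is a constant $C$, depending only on $(G,\Theta)$ and $\omega$, such that*
$$\|\ell_{\rho_t}(\gamma)-\ell_\rho(\gamma)\|\le C\,i(\gamma,d)\,|t|.$$

*Proof.* It suffices to bound the derivative at $t=0$, uniformly in $\rho$. Let $\pi$ be the projection to the top eigenline of $\rho(\gamma)$ in $V$. By (4), the derivative of $\omega(\lambda(\rho_t(\gamma)))$ is $\sum_j\operatorname{tr}(\pi h_j)$. This is Goldman's formula [Go].

The points $a_j,\gamma^-,b_j,\gamma^+$ are in cyclic order. So we can normalize their flags to be $(P,u^{-1}P^-,P^-,vP^-)$, with $u,v\in U_{>0}$. Then $h_j=h$, and
$$\operatorname{tr}(\pi e^{th})=e^{-t\omega(h)}\,\frac{D(u\,e^{th}ve^{-th})}{D(uv)}.$$
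By Proposition 2.1, this is a convex combination of the functions $e^{kt}$, where $k$ runs through the eigenvalues of $h$. Hence $|\operatorname{tr}(\pi h_j)|\le\omega(h)$.

In family 1, apply the same argument to a basis of $\mathfrak a^*$ consisting of dominant weights. ∎

**Lemma 4.2.** *Suppose that $n=i(\gamma,d)>0$. There is a constant $C'$ such that, for all $\rho\in\mathcal T$ and $T>0$,*
$$\max_{|t|\le T+1}\ \omega(\lambda(\rho_t(\gamma)))\ \ge\ n\,\omega(h)\,T-C'.$$

*Proof.* The function $f(t)=\operatorname{tr}_V\rho_t(\gamma)$ is a linear combination of exponentials $e^{kt}$. The exponents lie in a finite set which does not depend on $\rho$. The extreme ones are $\pm n\omega(h)$. Denote their coefficients by $c_\pm$.

To compute $c_\pm$, replace each $e^{th_j}$ in (4) by the projection to the top, respectively bottom, eigenline of $h_j$. Put $a_{n+1}=\gamma a_1$ and $b_{n+1}=\gamma b_1$, and transport the corresponding vectors by $\rho(\gamma)$. Omitting $\xi$, we get
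$$|c_+|=\prod_{j=1}^n\frac{\langle b_j,a_{j+1}\rangle}{\langle a_j,b_j\rangle},\qquad |c_-|=\prod_{j=1}^n\frac{\langle a_j,b_{j+1}\rangle}{\langle a_j,b_j\rangle}.$$
Since $\langle a_{n+1},b_{n+1}\rangle=\langle a_1,b_1\rangle$, it follows that
$$|c_+c_-|=\prod_{j=1}^n\frac{\langle a_j,b_{j+1}\rangle\langle a_{j+1},b_j\rangle}{\langle a_j,b_j\rangle\langle a_{j+1},b_{j+1}\rangle}.$$
The points $b_j,a_j,a_{j+1},b_{j+1}$ are in cyclic order. So each factor is at least $1$ by (2).

Suppose that $|c_+|\ge1$; the other case is symmetric. All norms on our finite-dimensional space of functions are equivalent. Applying this to $f(T+t)$, $t\in[0,1]$, we get $\max_{[T,T+1]}|f|\ge c\,e^{n\omega(h)T}$, with $c>0$ independent of $\rho$ and $T$. Finally, $|f(t)|$ is at most $\dim V$ times the spectral radius of $\rho_t(\gamma)$. ∎

**Proposition 4.3.** *Let $\ell=\lim\ell_{\rho_k}/R_k$ be a point of $\mathcal C$, and let $c$ be a closed curve crossing $d$. For every $\varepsilon>0$ there are bendings $\rho'_k$ of $\rho_k$ along $d$, such that a subsequence of $\ell_{\rho_k'}/R_k$ converges to a point $\ell'$ with*
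$$\ell'(c)\ne0,\qquad\|\ell'(\gamma)-\ell(\gamma)\|\le C\varepsilon\,i(\gamma,d)\quad\text{for all }\gamma.$$

*Proof.* Apply Lemma 4.2 to $c$ with $T=\varepsilon R_k$, and then Lemma 4.1. ∎

Let $\mathcal C^\circ\subset\mathcal C$ be the set of $\ell$ which vanish on no simple closed curve.

**Corollary 4.4.** *The set $\mathcal C^\circ$ is dense in $\mathcal C$.*

*Proof.* By Proposition 4.3, each of the closed sets $\{\ell(c)=0\}$ has empty interior. Apply Baire's theorem. ∎

## 5 Triples of flags: the split case

In this section we work in family 1, and write $B,B^-$ for $P,P^-$. The opposition involution $-w_0$ is denoted by $*$.

### 5.1 Logarithmic metrics on configuration spaces

For a finite cyclically ordered set $F$, let $\mathrm{Conf}^+_F$ be the space of positive configurations of flags indexed by $F$. Choose a base vertex. Then (1) identifies $\mathrm{Conf}^+_F$ with $U_{>0}^{|F|-2}/H_{>0}$. Taking logarithms of Lusztig parameters, we identify it with a vector space. We equip this space with a norm.

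In particular, $\mathrm{Conf}_3^+=\mathbb R^N/\mathfrak a$. This space is non-zero exactly when the rank is at least two.

A subtraction-free rational map is Lipschitz in logarithmic coordinates. The following maps are subtraction-free, see [Lu], [BZ], [FG, Section 8]:

- changes of the reduced word, and multiplication in $U_{>0}$;
- the expression of Lusztig parameters through generalized minors;
- changes of the base vertex, and reversal of the cyclic order;
- the bijection $\Phi:U^-_{>0}\to U_{>0}$ defined by $wB=\Phi(w)B^-$, and its inverse.

So the metric on $\mathrm{Conf}_F^+$ is well defined up to bi-Lipschitz equivalence, and forgetting a flag is a Lipschitz map.

Let $\chi_i(u)$ be the sum of the Lusztig parameters of $u$ at the letter $i$. It is an additive character of $U$, and does not depend on the word. The *edge invariant* of $(x_0,x_1,x_2,x_3)=(B,B^-,uB^-,uvB^-)$ is the element $e(x_0;x_1,x_2,x_3)\in\mathfrak a$ defined by
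$$\alpha_i(e)=\log\chi_i(v)-\log\chi_i(u).$$
It is a Lipschitz function of the quadruple.

**Gluing.** Let a diagonal $x_0x_2$ cut $F$ into polygons $F'$ and $F''$. Pick vertices $x_1\in F'$ and $x_3\in F''$ off the diagonal. The two restrictions, together with $e(x_0;x_1,x_2,x_3)$, give a bi-Lipschitz bijection
$$\mathrm{Conf}^+_F\longrightarrow\mathrm{Conf}^+_{F'}\times\mathrm{Conf}^+_{F''}\times\mathfrak a.\tag{5}$$
Indeed, take $x_0$ as the base vertex. Then the elements $u_j$ in (1) split into two groups, and the edge invariant records their relative $H_{>0}$-normalization.

**Lemma 5.1.** *Let $x,y\in\partial\Gamma$ lie on opposite sides of the axis of $\gamma$. Then $\lambda(\rho(\gamma))$ is a Lipschitz function of the configuration $\xi(y,x,\gamma x,\gamma^2x,\gamma y)$.*

*Proof.* Write the configuration in the form (1), with $\chi_i(u_1)=1$ for all $i$. Put $w=\Phi^{-1}(u_2u_3)$. Then
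$$u_1^{-1}\,\xi(\gamma x,y,\gamma y,\gamma^2x)=(B^-,B,wB,ww'B),\qquad w'\in U^-_{>0}.$$
The class of $(w,w')$ modulo $H_{>0}$ is obtained by a change of the base vertex. So the logarithmic parameters of $u_1$, $w$ and $w'$ are Lipschitz functions of the configuration.

The element $\rho(\gamma)$ takes $(B,B^-,u_1B^-)$ to $u_1w\,(B,B^-,\Phi(w')B^-)$. Hence $\rho(\gamma)=u_1wa$, where $a\in H_{>0}$ and $\alpha_i(a)=\chi_i(\Phi(w'))/\chi_i(u_1)$.

Let $\Delta_\nu$ be the principal minor of a dominant weight $\nu$. The flags $\xi(\gamma^\pm)$ are transverse to $\xi(x)$ and $\xi(y)$. Therefore
$$\nu(\lambda(\rho(\gamma)))=\lim_{n\to\infty}\tfrac1n\log\Delta_\nu\big((u_1wa)^n\big).$$
By (A), this minor is a Laurent polynomial in the parameters with non-negative coefficients. Its degree is $O(n)$. So the functions under the limit are uniformly Lipschitz. ∎

### 5.2 Triples of flags and measured laminations

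**Lemma 5.2.** *Let $u,v\in U_{>0}$. If $D(uv)/D(u)$ and $D(uv)/D(v)$ are at most $e^\delta$, then for all $i$*
$$\min\big(\chi_i(u),\chi_i(v)\big)\ \ge\ \frac{e^{-\delta}}{N+1}\,\chi_i(uv).$$

*Proof.* Some factor $x_i(a)$ of $u$ has $a\ge\chi_i(u)/N$. By (A), deleting the other factors does not increase $D$. So $D(uv)\ge D(x_i(a)v)$.

Factor $v$ along a reduced word which starts with $i$. Its first parameter $b$ is at most $\chi_i(v)$. By (B),
$$e^\delta\ \ge\ \frac{D(x_i(a)v)}{D(v)}\ \ge\ \frac{a+b}{b}\ \ge\ \frac{\chi_i(u)}{N\chi_i(v)}.$$
Symmetrically, $\chi_i(v)\le Ne^\delta\chi_i(u)$. It remains to use $\chi_i(uv)=\chi_i(u)+\chi_i(v)$ and $\delta\geq0$. ∎

**Lemma 5.3.** *Let $u=u_1\cdots u_n$, with $u_j\in U_{>0}$ and $n\ge N$. Suppose that $\chi_i(u)=1$ and $\chi_i(u_j)\ge\sigma$ for all $i,j$. Then all Lusztig parameters of $u$ lie in $[(\sigma/N)^M,1]$, where $M$ is the degree of the monomial $D$.*

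*Proof.* The upper bound follows from $\chi_i(u)=1$.

For $j\le N$, keep in $u_j$ a single factor $x_{i_j}(b_j)$ with $b_j\geq\sigma/N$, and delete everything else. By (A), $D(u)\ge D(x_{i_1}(b_1)\cdots x_{i_N}(b_N))$. By (B), the parameters $a_k$ of $u$ then satisfy $\prod a_k^{m_k}\ge(\sigma/N)^M$, with all $m_k\ge1$. Since all $a_k\le1$, the lower bound follows. ∎

**Proposition 5.4.** *Let $R_k\to\infty$, and let $\mu_{\rho_k}/R_k$ converge to a measured lamination $\mu$ without closed leaves. Then for any distinct $z,x,y\in\partial\Gamma$, the configuration $\xi_k(z,x,y)\in\mathrm{Conf}_3^+$ has norm $o(R_k)$.*

*Proof.* The current $\mu$ has no atoms, and at most countably many of its leaves share an endpoint. So the geodesics with a given endpoint form a $\mu$-null set.

Fix $\varepsilon>0$. Let $[x',y']$ be an arc not containing $z$. For $m\in(x',y')$, set
$$f(m)=\mu([x',m]\times[y',z]),\qquad g(m)=\mu([m,y']\times[z,x']).$$
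These functions are continuous. We have $f(m)\to0$ as $m\to x'$, and $g(m)\to0$ as $m\to y'$. Every geodesic in the interior of the first box crosses every geodesic in the interior of the second. Hence $fg=0$.

We claim that $f(m),g(m)<\varepsilon$ for some $m$. If $f(m)=g(m)$ somewhere, then both vanish there. If $f>g$ everywhere, then $g=0$, and we take $m$ close to $x'$. The case $f<g$ is symmetric.

Split $[x,y]$ at such a point. Split each of the two arcs in the same way, and continue for $n$ steps, where $2^n\geq N$. Only finitely many compact boxes are involved. So for large $k$ they all have $\mu_{\rho_k}$-measure at most $\varepsilon R_k$.

Write $\xi_k(z,x,y)=(B,B^-,uB^-)$, with $\chi_i(u)=1$. The subdivision gives a factorization $u=u_1\cdots u_{2^n}$. By (3) and Lemma 5.2,
$$\chi_i(u_j)\ge e^{-n\varepsilon R_k}(N+1)^{-n}.$$
By Lemma 5.3, the logarithms of the parameters of $u$ have absolute value at most $Mn\varepsilon R_k+O(1)$. The numbers $M$ and $n$ depend only on $G$, and $\varepsilon$ is arbitrary. ∎

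### 5.3 Deformations inside a pair of pants

Fix a geodesic pants decomposition $\mathcal P$ of $S$, and a pair of pants $\Pi$ of it with three distinct boundary curves. Choose peripheral generators of $\Gamma_\Pi=\pi_1(\Pi)$ with $\gamma_1\gamma_3\gamma_2=1$. Set
$$z_j=\gamma_j^+\quad(j=1,2,3),\qquad z_4=\gamma_1z_3=\gamma_2^{-1}z_3.$$
The $\Gamma_\Pi$-translates of the triangles $(z_1,z_2,z_3)$ and $(z_2,z_1,z_4)$ form an ideal triangulation of the interior of the universal cover of $\Pi$. Let $\mathcal V$ be its set of vertices. Put
$$\tau(\rho):=\xi(z_1,z_2,z_3)\in\mathrm{Conf}^+_3.$$

**Proposition 5.5.** *Fix a vector $\mathbf w\in\mathrm{Conf}^+_3$. Each $\rho\in\mathcal T$ lies in a continuous family $\rho^s\in\mathcal T$, with $s\in\mathbb R$ and $\rho^0=\rho$, such that*
$$\tau(\rho^s)=\tau(\rho)+s\mathbf w,\qquad\|\ell_{\rho^s}(\gamma)-\ell_\rho(\gamma)\|\le C_\gamma|s|.$$
*The constants $C_\gamma$ do not depend on $\rho$.*

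*Proof.* Call a function of $s$ *controlled* if it is Lipschitz, with a constant independent of $\rho$.

**Step 1. Boundary holonomies.** Prescribe invariants $\tau,\tau'$ for the two orbits of triangles, and edge invariants for the three orbits of edges. By (5), these data determine a positive map on $\mathcal V$, up to equivalence. A positive triple has trivial stabilizer, so this map is equivariant for a unique representation of $\Gamma_\Pi$. This is the Fock–Goncharov construction [FG]. We start from the data of $\xi|_{\mathcal V}$.

The holonomy of $\gamma_j$ fixes the flag at $z_j$. Its image in the Cartan group is $\exp\eta_j$, where $\eta_j=e(z_j;y,\gamma_jy,\gamma_j^2y)$ for any other vertex $y$. So $\eta_j$ is a Lipschitz function of the data.

The element $\eta_j$ is also the sum of the invariants of two consecutive edges at $z_j$, both based at $z_j$. Suppose the triangles are fixed, and the invariant $e(x_0;x_1,x_2,x_3)$ of an edge changes by $t$. Then the invariant $e(x_2;x_3,x_0,x_1)$ at its other end changes by $t^*$. So changing the three edges by $t_{12},t_{23},t_{31}$ changes $(\eta_1,\eta_2,\eta_3)$ by
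$$(t_{12}+t_{31}^*,\ \ t_{23}+t_{12}^*,\ \ t_{31}+t_{23}^*).\tag{6}$$
Considering the two eigenspaces of $*$ separately, we see that the image of (6) is the subspace $\sum_j(\eta_j-\eta_j^*)=0$.

**Step 2. Keeping the holonomies fixed.** For a dominant weight $\nu$, put
$$r(x,y)=\frac{\langle x,y\rangle_\nu}{\langle y,x\rangle_\nu},\qquad T_\nu(x,y,z)=r(x,y)\,r(y,z)\,r(z,x).$$
We have $T_\nu(B,B^-,uB^-)=D_\nu(u)/|D_\nu(u^{-1})|$. By (B), $\log T_\nu$ is a linear function on $\mathrm{Conf}^+_3$.

The holonomy of $\gamma_j$ multiplies the vector at $z_j$ by $e^{\nu(\eta_j)}$, and the covector by $e^{\nu(\eta_j^*)}$. Put $k_j=e^{\nu(\eta_j-\eta_j^*)}$. Transport the vector and covector from $z_3$ to $z_4$ by $\gamma_1=\gamma_2^{-1}\gamma_3^{-1}$. Then
$$r(z_1,z_4)=k_1\,r(z_1,z_3),\qquad r(z_4,z_2)=k_2k_3\,r(z_3,z_2).$$
Multiplying the two triple ratios, we obtain
$$\log T_\nu(\tau)+\log T_\nu(\tau')=\sum_j\nu(\eta_j-\eta_j^*).\tag{7}$$

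Replace $(\tau,\tau')$ by $(\tau+s\mathbf w,\tau'-s\mathbf w)$. The resulting change of $(\eta_1,\eta_2,\eta_3)$ is controlled. By (7), it lies in the image of (6). We cancel it by changing the edges, using a fixed linear right inverse of (6). We get controlled data for which all $\eta_j$ are constant.

**Step 3. Extension to $S$.** The element $\eta_j=\lambda(\rho(\gamma_j))$ is regular and dominant. So the deformed holonomy of $\gamma_j$ is conjugate to $\rho(\gamma_j)$, by an element which depends continuously on $s$ and is trivial at $s=0$. Its attracting flag is the flag at $z_j$.

Use these conjugating elements to glue the deformed representation of $\Gamma_\Pi$ to the restriction of $\rho$ to $S-\Pi$. We get a continuous deformation of $\rho$. It is therefore positive, and its boundary map extends the deformed map on $\mathcal V$.

The lifts of $\partial\Pi$ cut the universal cover of $S$ into *regions*. Let $\Lambda$ be the set of endpoints of these lifts. It is dense and $\Gamma$-invariant. For each $j$, pick points $p_j,q_j\in\Lambda-\{\gamma_j^\pm\}$, one at infinity of each of the two regions adjacent to the axis of $\gamma_j$.

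The $j$-th conjugating element can be multiplied by any element of the centralizer $\exp\mathfrak a$ of $\rho(\gamma_j)$. We use this freedom to make $e(\gamma_j^+;p_j,\gamma_j^-,q_j)$ independent of $s$. This defines $\rho^s$, with boundary map $\xi^s$.

**Step 4. The estimate.** By Lemma 5.1, it suffices to show that $\xi^s|_F$ is controlled for every finite $F\subset\Lambda$.

Enlarge $F$ so that it is a union of polygons lying in regions, glued along lifts of $\partial\Pi$, and contains the corresponding translates of $p_j,q_j$. By (5) and Step 3, it suffices to treat a single region. Over $S-\Pi$ the configuration is constant. So let the region be the universal cover of $\Pi$.

If $F\subset\mathcal V$, the claim follows from (5) and Step 2. The other points of $\Lambda$ in this region are the repelling points $c^-$ of the conjugates $c$ of the $\gamma_j$ in $\Gamma_\Pi$. We use induction on the number of such points in $F$.

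Choose $x\in\mathcal V$ very close to $c^-$, and add $c^+,x,cx$ to $F$. The diagonal $c^+x$ cuts off the triangle $(c^+,c^-,x)$. By (5), it remains to control the quadruple
$$\xi^s(c^+,c^-,x,cx)=(B,v^{-1}B^-,B^-,uB^-),\qquad\chi_i(u)=1.$$
The logarithmic parameters of $u$ are controlled, since $c^+,x,cx\in\mathcal V$. We have $\rho^s(c)=ua$, where $a=\exp\eta_j$ does not depend on $s$. Since $c^{-n}x\to c^-$,
$$v=\lim_{n\to\infty}(a^{-n}ua^n)\cdots(a^{-2}ua^2)(a^{-1}ua).$$

Consider a non-zero generalized minor of the $n$-th product. By (A), it is a polynomial in the parameters of $u$, with non-negative coefficients independent of $s$. Its degree is the height of the weight of the minor, so it depends neither on $n$ nor on $a$. Hence its logarithm is controlled, uniformly in $n$. Passing to the limit, we control the logarithms of the minors of $v$, and therefore those of its Lusztig parameters. ∎

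## 6 Proof of Theorems 1.1 and 1.2

In both theorems, openness and proper discontinuity follow from Theorem 2.3 i). For Theorem 1.2 we use that the map $\partial_W\mathcal T\to\partial\mathcal T$ is continuous and equivariant.

### 6.1 Proof of Theorem 1.2

Let $O\subset\mathcal C$ be a non-empty open set. We must find a point of positive systole in $O$.

By Corollary 4.4, there is a point $\ell=\lim\ell_{\rho_k}/R_k$ in $O\cap\mathcal C^\circ$. We may assume that its systole is zero. By Theorem 2.3 ii) and Proposition 5.4, we have $\tau(\rho_k)/R_k\to0$.

Let $\widehat{\mathcal C}$ be the set of all limits of pairs $(\ell_{\rho'_k},\tau(\rho'_k))/R'_k$, where $\rho'_k\in\mathcal T$ and $R'_k\to\infty$. Like $\mathcal C$, it is a Baire space. Consider its open subset
$$\widehat O=\{(\ell',\tau')\in\widehat{\mathcal C}\ :\ \ell'\in O,\quad\tau'\ne0,\quad\ell'(d)\ne0\ \text{ for all }d\in\mathcal P\}.$$
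Since the rank is at least two, there is a vector $\mathbf w\ne0$ in $\mathrm{Conf}^+_3$. Apply Proposition 5.5 to $\rho_k$ with $s=\varepsilon R_k$, and pass to a subsequence. We get a point $(\ell',\varepsilon\mathbf w)\in\widehat{\mathcal C}$ with $\|\ell'(\gamma)-\ell(\gamma)\|\le C_\gamma\varepsilon$. For small $\varepsilon$ it lies in $\widehat O$. So $\widehat O$ is non-empty.

Every simple closed curve $c\notin\mathcal P$ crosses some $d\in\mathcal P$. Bending along $d$ only conjugates the restriction of a representation to $\Gamma_\Pi$, so it preserves $\tau$. By Proposition 4.3, the closed subset $\{\ell'(c)=0\}$ of $\widehat{\mathcal C}$ has empty interior.

By Baire's theorem, $\widehat O$ contains a point $(\ell',\tau')$ with $\ell'\in\mathcal C^\circ$. If the systole of $\ell'$ were zero, Theorem 2.3 ii) and Proposition 5.4 would give $\tau'=0$. Hence $\ell'\in O$ has positive systole. ∎

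### 6.2 Proof of Theorem 1.1

**Lemma 6.1.** *In each of the four families, $\Omega$ is non-empty if the real rank is at least two.*

*Proof.* Proposition 4.3, applied to $\ell=0$, shows that $\mathcal C\ne\{0\}$. So in family 1 the claim follows from Theorem 1.2.

In families 3 and 4, the group $G$ contains a split simple subgroup of type $B_{p-1}$, respectively $G_2$. Its flag variety embeds in $G/P$, and its totally positive unipotent semigroup lies in $U_{>0}$ [GW]. So its Hitchin representations are positive in $G$. This subgroup has rank at least two. On it, $\omega\circ\lambda$ is a continuous homogeneous function of its own Jordan projection, comparable to the norm. So Theorem 1.2 for the subgroup gives a point of $\Omega$.

In family 2, let $r\ge2$ be the real rank. A maximal polydisc gives a homomorphism $\mathrm{SL}_2(\mathbb R)^r\to G$. Through it, any $r$ marked hyperbolic structures on $S$ give a positive representation. Its current is a fixed multiple of the sum of their Liouville currents.

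Apply high powers of the Dehn twists along two crossing simple closed curves $c$ and $d$ to the first two structures. The limiting current is $ac+bd$, with $a,b>0$. It has positive self-intersection, and this is an open condition. By Corollary 4.4, some $\ell\in\mathcal C^\circ$ has $i(\mu_\ell,\mu_\ell)>0$. By Theorem 2.3 ii), its systole is positive. ∎

Pick $[\mu]\in\Omega$. For a simple closed curve $c$ with Dehn twist $T_c$, we have $\frac1nT_c^n\mu\to i(\mu,c)\,c$, and $i(\mu,c)>0$. Simple closed curves are dense among projective measured laminations. Hence every projective measured lamination belongs to $\partial\mathcal T$, and lies in the closure of $\Omega$.

By Corollary 4.4, the image of $\mathcal C^\circ$ is dense in $\partial\mathcal T$. By Theorem 2.3 ii), each of its points either lies in $\Omega$ or is a measured lamination. Therefore $\Omega$ is dense.

Finally, let $\Omega'\subset\partial\mathcal T$ be an open invariant set on which the action is properly discontinuous. It contains no point with infinite stabilizer. Since it is open, it contains no limit of such points.

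Let $[\mu']\notin\Omega$. If $i(\mu',c)=0$ for a simple closed curve $c$, then $T_c$ fixes $\mu'$. Otherwise $\mu'$ is a measured lamination. It is then a limit of points $[c]\in\partial\mathcal T$, each of which is fixed by a Dehn twist. In both cases $[\mu']\notin\Omega'$. Thus $\Omega'\subset\Omega$. ∎

## References

[BZ] A. Berenstein, A. Zelevinsky, *Total positivity in Schubert varieties*, Comment. Math. Helv. 72 (1997).

[BGLPW] J. Beyrer, O. Guichard, F. Labourie, M. B. Pozzetti, A. Wienhard, *Positivity, cross-ratios and the collar lemma*, arXiv:2409.06294.

[Bo] F. Bonahon, *The geometry of Teichmüller space via geodesic currents*, Invent. Math. 92 (1988).

[BIPP1] M. Burger, A. Iozzi, A. Parreau, M. B. Pozzetti, *Currents, systoles, and compactifications of character varieties*, Proc. London Math. Soc. 123 (2021), 565–596.

[BIPP2] M. Burger, A. Iozzi, A. Parreau, M. B. Pozzetti, *Positive crossratios, barycenters, trees and applications to maximal representations*, arXiv:2103.17161.

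[BIW] M. Burger, A. Iozzi, A. Wienhard, *Surface group representations with maximal Toledo invariant*, Ann. of Math. 172 (2010).

[EM] V. Erlandsson, G. Mondello, *Ergodic invariant measures on the space of geodesic currents*, Ann. Inst. Fourier 72 (2022).

[FG] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).

[FZ] S. Fomin, A. Zelevinsky, *Double Bruhat cells and total positivity*, J. Amer. Math. Soc. 12 (1999).

[Go] W. Goldman, *Invariant functions on Lie groups and Hamiltonian flows of surface group representations*, Invent. Math. 85 (1986).

[GS] A. Goncharov, L. Shen, *Geometry of canonical bases and mirror symmetry*, Invent. Math. 202 (2015).

[GLW] O. Guichard, F. Labourie, A. Wienhard, *Positivity and representations of surface groups*, arXiv:2106.14584.

[GW] O. Guichard, A. Wienhard, *Generalizing Lusztig's total positivity*, Invent. Math. 239 (2025).

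[Lu] G. Lusztig, *Total positivity in reductive groups*, in: Lie Theory and Geometry, Progr. Math. 123, Birkhäuser, 1994.

[MZ] G. Martone, T. Zhang, *Positively ratioed representations*, Comment. Math. Helv. 94 (2019).

[Ot] J.-P. Otal, *Le spectre marqué des longueurs des surfaces à courbure négative*, Ann. of Math. 131 (1990).

[OT] C. Ouyang, A. Tamburelli, *Limits of Blaschke metrics*, Duke Math. J. 170 (2021).

[Pa] A. Parreau, *Compactification d'espaces de représentations de groupes de type fini*, Math. Z. 272 (2012).

[SWZ] Z. Sun, A. Wienhard, T. Zhang, *Flows on the PGL(V)-Hitchin component*, Geom. Funct. Anal. 30 (2020).

[WZ] A. Wienhard, T. Zhang, *Deforming convex real projective structures*, Geom. Dedicata 192 (2018).

[Z] T. Zhang, *Degeneration of Hitchin representations along internal sequences*, Geom. Funct. Anal. 25 (2015).
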